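\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator\Sub{\mathsf{Sub}}
\DeclareMathOperator\Ext{\mathsf{Ext}}
\newcommand\eps{\varepsilon}
\let\leq\leqslant
\let\geq\geqslant

\title{Exponential bounds for Burling-control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(B_k)_{k\geq1}$ be Burling's sequence of triangle-free graphs with $\chi(B_k)=k$.
Among graphs of bounded clique number with no induced subdivision of a fixed graph, sufficiently large chromatic number is known to force an induced $B_k$.
The threshold given by the existing proof is at least triply exponential in $k$.
We lower it to $2^{k^{O(1)}}$, although $B_k$ itself has doubly exponentially many vertices.
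The same bound holds in hereditary classes of finite asymptotic dimension.
We also show that exponential growth is necessary: within the class of Burling graphs, the threshold is $2^{\Theta(k)}$.
\end{abstract}

\maketitle

\section{Introduction}

Which induced subgraphs must appear in a graph whose chromatic number $\chi$ is much larger than its clique number $\omega$?
Scott~\cite{Sco97} conjectured that a subdivision of every fixed graph does.
Pawlik et~al.~\cite{PKK} refuted this by representing the triangle-free graphs $B_k$ of Burling~\cite{Bur65}, which satisfy $\chi(B_k)=k$, as intersection graphs of segments in the plane.
Induced subgraphs of the graphs $B_k$ are called \emph{Burling graphs}.

It has since emerged that every counterexample comes from this one.
Let $\beta(G)$ be the largest $k$ such that $G$ contains an induced $B_k$.
A hereditary class is \emph{Burling-controlled} if $\chi$ is bounded on it by a function of $\omega$ and $\beta$.
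Abrishami, Briański, Davies, Du, Masaříková, Rzążewski, and Walczak~\cite{ABD} established this property for string graphs and for hereditary classes of finite asymptotic dimension.
Their most general theorem covers every hereditary class that excludes short induced subdivisions of a fixed graph and in which the chromatic number is controlled by that of balls of bounded radius.
Hickingbotham, Illingworth, Micek, and Walczak~\cite{HIMW} then characterized the $\chi$-bounded classes closed under induced minors.
Finally, the results presented by Walczak~\cite{Wal} show that excluding all induced subdivisions of a graph implies control by balls.
Such classes are thus Burling-controlled, which answers a question of Chudnovsky, Scott, and Seymour~\cite{CSS}.

These results leave open how large $\chi$ must be to force $B_k$.
The argument in~\cite{ABD}, on which~\cite{Wal} relies, assembles $B_k$ in steps that each roughly double the number of vertices.
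It needs exponentially many such steps, and it loses a factor doubly exponential in their number.
Its threshold is therefore at least triply exponential in $k$, even for triangle-free string graphs.

\subsection*{Our contribution}

We show that one exponential suffices.

\begin{theorem}\label{thm:subdivision}
For every graph $F$ and every $\kappa$, there is $C$ such that every graph $G$ with $\omega(G)\leq\kappa$ and no induced subdivision of $F$ satisfies $\chi(G)\leq2^{\beta(G)^C}$.
\end{theorem}

This applies in particular to string graphs and to region intersection graphs over any proper minor-closed class.
For the definition of asymptotic dimension, used next, see~\cite{ABD}.

\begin{theorem}\label{thm:asdim}
For every hereditary class of finite asymptotic dimension and every $\kappa$, there is $C$ such that every graph $G$ in the class with $\omega(G)\leq\kappa$ satisfies $\chi(G)\leq2^{\beta(G)^C}$.
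\end{theorem}

Both theorems are instances of one statement.
Call $G$ \emph{$(a,\rho)$-local} if every non-empty induced subgraph $G'$ satisfies $\chi(G')\leq a\max_v\chi(N^\rho_{G'}[v])$, where $N^\rho_{G'}[v]$ is the ball of radius $\rho$ around $v$ in $G'$.
In an \emph{$(\leq r)$-subdivision}, each edge receives at most $r$ new vertices.

\begin{theorem}\label{thm:general}
For all $a,\kappa\geq1$, $\rho\geq2$, and every graph $F$, there is $C$ such that every $(a,\rho)$-local graph $G$ with $\omega(G)\leq\kappa$ and no induced $(\leq2\rho+1)$-subdivision of $F$ satisfies $\chi(G)\leq2^{\beta(G)^C}$.
\end{theorem}

These bounds are best possible apart from the value of $C$.

\begin{theorem}\label{thm:lower}
For every $k\geq6$, some Burling graph with no induced $B_k$ has chromatic number at least $2^{k/2-3}$.
\end{theorem}

We do not know whether the exponent can always be made linear in $\beta$.
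It can for Burling graphs, which gives a sharp quantitative form of the minimality of this class~\cite[Theorem~1.7]{ABD}.

\begin{theorem}\label{thm:burling}
Every Burling graph $G$ satisfies $\chi(G)\leq2^{O(\beta(G))}$.
\end{theorem}

\section{Overview}\label{sec:overview}

We write $[n]=\{1,\ldots,n\}$, and logarithms are binary.
For $Y\subseteq V(G)$, let $N(Y)$ be the set of all vertices with a neighbor in $Y$, let $N[Y]=Y\cup N(Y)$, and let $\chi(Y)=\chi(G[Y])$.
A vertex is \emph{complete} to $Y$ if it is adjacent to all of $Y$, and $K(Y)$ is the set of such vertices.
The set $Y$ \emph{covers} $Z$ if $Z\subseteq N(Y)$, and it \emph{touches} $Z$ if $N[Y]\cap Z\neq\emptyset$.
The \emph{trace} of a vertex $v$ on $Z$ is $N[v]\cap Z$.
A graph is \emph{$H$-free} if it has no induced copy of $H$.

\subsection{Stacked graphs}

A \emph{stacked graph} is a graph with a partial order $\preceq$ on its vertices such that for every vertex $c$, the \emph{stack} $\{x\colon x\preceq c\}$ is a chain and an independent set.
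We use two operations.
\begin{itemize}
\item $H^+$ arises from $H$ by adding, for each vertex $c$, a vertex $b_c$ whose neighborhood is the stack of $c$.
Each $b_c$ is incomparable with all other vertices.
\item $H\circ H'$ is the disjoint union of $H$ and copies $H'_x$ of $H'$ for $x\in V(H)$.
All of $H'_x$ is placed above the stack of $x$.
\end{itemize}
Let $H_0$ be a single vertex and $H_{r+1}=H_r\circ H_r^+$.
Then $|V(H_{r+1})|\leq3|V(H_r)|^2$, so $|V(H_r)|\leq3^{2^r}$.
A stacked graph is \emph{constructible} if it can be obtained from $H_0$ by the two operations and by passing to down-closed induced subgraphs.

\begin{lemma}\label{lem:stacked}
Every constructible graph is a Burling graph, and $H_k$ contains an induced $B_{k+1}$ for every $k\geq1$.
\end{lemma}

\begin{proof}
We use the marked graphs, the monotone operations $\Sub\subseteq\Sub^*$ and $\Ext$, and the Burling graphs $B'_n$ of~\cite[Sections~2.1 and~3]{ABD}.
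Mark the vertices $b_c$ of $H^+$.
By the definitions,
\[H_0^+=B_2=B'_1,\qquad(H^+)^+=\Ext(H^+,B_1),\qquad(H\circ H')^+=\Sub^*(H^+,H'^+).\]
We have $\Ext(B'_n,B_1)\subseteq B'_{n+1}$, and $\Sub^*(B'_n,B'_n)\subseteq B'_{2n+1}$ by~\cite[Lemma~3.5]{ABD}.
So for constructible $H$, the marked graph $H^+$ lies in some $B'_n$.
Moreover, $B_{k+1}=\Sub(B_k,\Ext(B_k,B_1))$ for $k\geq2$ by~\cite[Lemma~3.1]{ABD}.
Induction gives $B_{r+2}\subseteq H_r^+$, and $H_r^+$ is an induced subgraph of $H_{r+1}$.
\end{proof}

\subsection{Excluded subdivisions and control}

Fix $a,\kappa\geq1$ and $\rho,t\geq2$.
All implicit constants depend on these four numbers only.
A subdivision is \emph{proper} if every edge is subdivided.
Call $G$ \emph{tame} if it is $(a,\rho)$-local, has $\omega(G)\leq\kappa$, and has no induced proper $(\leq2\rho+1)$-subdivision of $K_t$.
This property is hereditary.
The next two lemmas are proved in Section~\ref{sec:neighborhoods}.
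The first is a linear version of a reduction from~\cite{CSS}.

\begin{lemma}\label{lem:radius}
Every tame graph is $(O(1),2)$-local.
\end{lemma}

\begin{lemma}\label{lem:polylog}
Let $G$ be tame, with $\chi(N[v])\leq M$ for all $v$, and let $L\geq4$.
Then $\chi(N[Y])\leq(\log L)^{O(1)}M$ whenever $|Y|\leq L$.
\end{lemma}

For $Y=V(G)$ and graphs excluding all induced subdivisions of $K_t$, a bound of this kind is due to Nguyen, Scott, and Seymour~\cite{NSS}.
Lemma~\ref{lem:polylog} lets us avoid doubly exponentially many neighborhoods at a singly exponential cost.

\subsection{The main lemma}

Let $\sigma_s(G)$ be the maximum of $\chi(N(K(X)))$ over the $s$-cliques $X$ of $G$, or $0$ if there are none.
Say that $G$ is \emph{$(\lambda,s,M)$-controlled} if $\chi(N[v])\leq M$ for all $v$, and $\chi(G')\leq\lambda(\sigma_s(G')+M)$ for all induced subgraphs $G'$.

\begin{lemma}\label{lem:main}
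Let $k,\lambda\geq2$ and $s\in[\kappa]$.
Every tame $H_k$-free $(\lambda,s,M)$-controlled graph is $(\lambda',s+1,M)$-controlled, where $\log\lambda'\leq k^{O(1)}\log\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The graph $G$ is tame for $t=\max(2,|V(F)|)$.
We may assume that it has an edge, so $k=\beta(G)\geq2$.
By Lemma~\ref{lem:stacked}, it is $H_k$-free.
We show by induction on $\omega(G)\leq\kappa$ that tame $H_k$-free graphs have $\chi\leq2^{k^{O(1)}}$.
The induction hypothesis gives $M=2^{k^{O(1)}}$ with $\chi(N[v])\leq M$ for all $v$.
By Lemma~\ref{lem:radius}, $G$ is $(O(1),1,M)$-controlled.
After $\kappa-1$ applications of Lemma~\ref{lem:main}, it is $(2^{k^{O(1)}},\kappa,M)$-controlled.
As $\sigma_\kappa(G)=0$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:subdivision} and~\ref{thm:asdim}]
By~\cite[Theorem~2]{Wal}, for every $F$ there are $\rho$ and $f$ such that every graph $G$ with no induced subdivision of $F$ has an $f(\omega(G))$-coloring in which each monochromatic component lies in a ball of radius $\rho$.
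Those with $\omega(G)\leq\kappa$ are therefore $(\max_{i\leq\kappa}f(i),\rho)$-local.
The graphs of a hereditary class of asymptotic dimension $d$ are $(d+1,\rho)$-local for some $\rho$ by definition.
For every $r$, they also exclude the induced $(\leq r)$-subdivisions of some graph~\cite[Proposition~2.5]{ABD}.
In both cases, Theorem~\ref{thm:general} applies.
\end{proof}

The induction on $s$, nested covers, and skew pairs of covers come from~\cite{CSS,ABD}.
From~\cite{ABD} we also take the idea of passing to a set of vertices that all support the same partial embeddings.

Two further ideas reduce the number of covers to $k^{O(1)}$.
First, we embed at random, so that a copy is likely to attach correctly to any prescribed neighbors of its vertices.
Then each of the two operations takes only one or two covers (Section~\ref{sec:towers}).
Second, this requires covers that stay skew without being shrunk, which the usual Ramsey argument does not supply.
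We show that when they cannot be found, some cover splits into many covers with distinct traces.
Bounded VC-dimension allows this only $O(1)$ times (Section~\ref{sec:main}).

\section{Neighborhoods in tame graphs}\label{sec:neighborhoods}

Throughout this section, $G$ is tame.

\begin{lemma}\label{lem:vc}
Let $0<\eps<1$ and $n\geq1$.
\begin{enumerate}
\item There are at most $(z+1)^{O(1)}$ distinct traces on any set of $z$ vertices.
\item For every probability measure $\pi$ on $V(G)$, there is a subset $Y$ of its support, of size $O(\eps^{-1}\log(2/\eps))$, such that $\pi(N[v])<\eps$ for all $v\notin N[Y]$.
\item There is $L=O((n/\eps)^2)$ with the following property.
Let $U\subseteq V(G)$, and let $\mathcal F$ be a family of random sets of at most $n$ vertices.
Suppose that for every $Y\subseteq U$ with $|Y|\leq L$, some member of $\mathcal F$ is always disjoint from $N[Y]$.
Then some mixture of members of $\mathcal F$ touches each $u\in U$ with probability at most $\eps$.
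\end{enumerate}
\end{lemma}

\begin{proof}
We first bound the VC-dimension of the closed neighborhoods.
A large shattered set contains an independent set $A$ of large size $h$.
Take $2^h$ vertices with distinct traces on $A$.
Since $\omega(G)\leq\kappa$, they include an independent set $I$ of size $2^{\Omega(h)}$.
For large $h$, the Sauer--Shelah lemma shows that the traces of $I$ shatter some $t$ vertices of $A$.
The vertices of $I$ realizing the pairs lie outside $A$, and they give an induced $1$-subdivision of $K_t$.
So the VC-dimension is $O(1)$.
Now (1) is the Sauer--Shelah lemma, and (2) is the $\eps$-net theorem~\cite{HW}.

For (3), keep one member of $\mathcal F$ for each $Y$.
Given a probability measure $\pi$ on $U$, apply (2) with $\eps/n$.
A member avoiding the resulting $N[Y]$ touches a $\pi$-random vertex with probability at most $\eps$.
The minimax theorem gives the mixture.
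\end{proof}

A \emph{spider} for vertices $(u_1,\ldots,u_m)$ consists of $m$ paths, each with between $2$ and $\rho$ vertices, from a common \emph{head} to \emph{feet} $y_1,\ldots,y_m$, where $y_i$ is adjacent to $u_j$ exactly when $i=j$.
The paths may intersect.
The \emph{body} is the union of the paths after the last vertex of each is dropped.
The next lemma is a variant of the independent multicover lemma of~\cite{CSS}.
It fixes $m$ for the rest of the paper.

\begin{lemma}\label{lem:spider}
There is $m=O(1)$ such that for all $u_1,\ldots,u_m$, some set of $O(1)$ vertices touches the body of every spider for $(u_1,\ldots,u_m)$.
\end{lemma}

\begin{proof}
Let $m$ be the $8$-color Ramsey number for cliques of size $\max(t,\kappa+1)$.
Suppose that no set of a sufficiently large constant size touches all the bodies.
By Lemma~\ref{lem:vc}(3), some random spider has a body that touches each vertex with as small a constant probability as we wish.
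Independent sampling gives many spiders in which no body touches any $u_i$ or any other spider.
In particular, different spiders have different feet.

Let $y^p_i$ be the $i$th foot of the $p$th spider.
By Ramsey's theorem, we keep more than $\kappa+\binom t2$ spiders so that for $p<q$, the adjacency of $y^p_i$ and $y^q_j$ depends only on $(i,j)$.
Write $i\to j$ if they are adjacent.
The bound on $\omega$ rules out $i\to i$.
Color each pair $i<j$ by which of the three relations $u_iu_j\in E(G)$, $i\to j$, and $j\to i$ hold, and take a monochromatic set $I$ of size $\max(t,\kappa+1)$.
Each relation would give a clique of size $\kappa+1$, so none holds on $I$.

Choose $t$ indices in $I$, and give each pair $i,j$ of them its own spider.
Join $u_i$ to $u_j$ by an induced path through the $i$th and $j$th paths of that spider.
This yields an induced proper $(\leq2\rho-1)$-subdivision of $K_t$, a contradiction.
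\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
Suppose that all tame graphs are $(a',r)$-local, where $a'=O(1)$ and $3\leq r\leq\rho$.
Let $\theta=\max_v\chi(N_G^{r-1}[v])$.
It suffices to show that $\chi(G)=O(\theta)$.

Put $W_0=V(G)$.
For $i\in[m]$, take a ball of radius $r$ in $G[W_{i-1}]$ with largest chromatic number, say with center $u_i$, and remove $N_G^{r-1}[u_i]$ from it to obtain $W_i$.
Then $\chi(W_i)\geq\chi(W_{i-1})/a'-\theta$, and we are done if some $W_i$ is empty.

For $c\in W_m$ and $i\in[m]$, take a path of length $r$ from $c$ to $u_i$ in $G[W_{i-1}]$, and let $y_i$ be the neighbor of $u_i$ on it.
For $j<i$, the vertex $y_i\in W_j$ is not adjacent to $u_j$.
The same holds for $j>i$, because $u_j\in W_i$ is at distance at least $3$ from $u_i$.
So $c$ is the head of a spider whose body lies within distance $r-2$ of $c$.
By Lemma~\ref{lem:spider}, $W_m$ lies in $O(1)$ balls of radius $r-1$.
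Hence $\chi(W_m)=O(\theta)$ and $\chi(G)=O(\theta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:polylog}]
Let $g(L)=\max_{|Y|\leq L}\chi(N[Y])$, so that $g(L)\leq LM$.
It suffices to show that $g(L)=O(\theta)$ for $\theta=g(L^{3/4})$ whenever $L$ exceeds a suitable constant.
Suppose that $|Y|\leq L$ and that $\chi(N[Y])/\theta$ exceeds a large constant.

For a map $f$ from a subset of $Y$ to $V(G)$, call a vertex \emph{$f$-heavy} if it touches $f(y)$ for at least $\sqrt L$ vertices $y$.
Apply Lemma~\ref{lem:vc}(2) to the image of the uniform measure under $f$.
It shows that the $f$-heavy vertices lie in $O(\sqrt L\log L)\leq L^{3/4}$ closed neighborhoods, so they have chromatic number at most $\theta$.

Let $W_0$ be $N[Y]$ without the vertices heavy for the identity on $Y$.
For $i\in[t]$, choose $x_i\in W_{i-1}$ so that the set $C_i$ of vertices at distance exactly $2$ from $x_i$ in $G[W_{i-1}]$ has largest chromatic number.
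For each $y\in Y$ touching $C_i$, pick $c_i(y)\in C_i\cap N[y]$ and a common neighbor $p_i(y)\in W_{i-1}$ of $c_i(y)$ and $x_i$.
Let $W_i$ be $C_i$ without the $c_i$-heavy and $p_i$-heavy vertices.
By Lemma~\ref{lem:radius}, $\chi(W_i)\geq\Omega(\chi(W_{i-1}))-3\theta$, so $\chi(W_t)>\theta$.
Thus more than $L^{3/4}$ vertices $y\in Y$ touch $W_t$.
For these, put $Z_0(y)=\{y\}$ and $Z_i(y)=\{c_i(y),p_i(y)\}$.

For $i<j$, each vertex of $W_{j-1}$ touches $Z_i(y)$ for at most $2\sqrt L$ vertices $y$, and $W_{j-1}$ contains $x_j$ and all sets $Z_j(y')$.
For $i>j$, the set $Z_i(y)\subseteq C_j$ does not touch $x_j$.
By Turán's theorem, we can therefore keep $\Omega(L^{1/4})$ vertices $y$ so that
\begin{equation}\label{eq:levels}
Z_i(y)\text{ touches neither }x_j\text{ nor }Z_j(y')\text{ whenever }i\neq j\text{ and }y\neq y'.
\end{equation}
Order them.
By Ramsey's theorem, keep more than $\kappa+2t+\binom t2$ of them so that the equalities and adjacencies between the vertices chosen for $y$ and for $y'$ are the same for all $y<y'$.
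By~\eqref{eq:levels} and the bound on $\omega$, no two vertices $y$ touch, no two vertices $c_i(y)$ touch, and no two vertices $p_i(y)$ are adjacent.

Fix $i\in[t]$.
If no two sets $Z_i(y)$ touch, put $u_i=x_i$ and $Z'_i(y)=Z_i(y)$.
Otherwise, $p_i(y)$ is adjacent to $c_i(y')$ for all $y<y'$ or for all $y>y'$.
Then put $u_i=p_i(y)$ for the $i$th smallest or the $i$th largest $y$, respectively, and put $Z'_i(y')=\{c_i(y')\}$ for all $y'$.
No two of $u_1,\ldots,u_t$ touch.
Give each pair $i,j$ its own vertex $y$, not among the $t$ smallest or the $t$ largest, and join $u_i$ to $u_j$ by an induced path through $\{y\}\cup Z'_i(y)\cup Z'_j(y)$.
By~\eqref{eq:levels}, this gives an induced proper $(\leq5)$-subdivision of $K_t$, a contradiction.
\end{proof}

\section{Towers}\label{sec:towers}

In this section and the next, $k\geq2$, $s\in[\kappa]$, $G$ is tame and $H_k$-free, and $\theta$ is an upper bound on $\sigma_{s+1}(G)$ and on all $\chi(N[v])$.
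A \emph{tag} is the empty set or a set $K(Z)$ for an $(s+1)$-clique $Z$.
Thus $\chi(N(B))\leq\theta$ for every tag $B$.
Put
\[n=|V(H_k)|,\qquad\eps_i=(6n)^{i-2k-2},\qquad\ell=3km+1,\qquad r(j)=\lfloor(\ell-j)/3\rfloor\bmod k.\]
Let $L\geq4$ be given by Lemma~\ref{lem:vc}(3) for $n$ and $\eps_0$.
Then $\log L=2^{O(k)}$.
By Lemma~\ref{lem:polylog},
\begin{equation}\label{eq:small}
\chi(N[Y])\leq2^{O(k)}\theta\qquad\text{whenever }|Y|\leq L^{O(1)}.
\end{equation}

Let $H$ be a stacked graph and $D,P\subseteq V(G)$.
A \emph{tagged copy} of $H$ in $D$ is an induced embedding $\phi$ of $H$ in $G[D]$ together with a tag $B_c$ for each $c\in V(H)$.
A \emph{$P$-selector} is a partial map $f$ that assigns to a pair $(v,B)$, consisting of a vertex and a tag, a vertex of $(P\cap N(v))\setminus B$.
It \emph{errs at $c$} if $f(\phi(c),B_c)$ is defined and its neighborhood in $\phi(H)$ is not the image of the stack of $c$.
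A \emph{$(P,\eps)$-copy} is a random tagged copy such that for every $P$-selector and every $c$, the selector errs at $c$ with probability at most $\eps$.
The same bound then holds for random selectors independent of the copy.
Being a $(P,\eps)$-copy is preserved by mixing, by shrinking $P$, and by restricting to an induced stacked subgraph.

A \emph{tower} is a sequence of at most $\ell$ quadruples $(U_j,X_j,N_j,W_j)$, $j=1,2,\ldots$, such that
\begin{itemize}
\item $X_j\cup N_j\cup W_j\subseteq U_j\subseteq W_{j-1}$, where $W_0=V(G)$;
\item $X_j$ is an $s$-clique that does not touch $W_j$;
\item $N_j\subseteq K(X_j)$, and $N_j$ covers $W_j$.
\end{itemize}
It is \emph{skew} if for all $i<j$, every vertex of $N_i$ with a neighbor in $W_j$ is complete to $X_j$.
Write $N_{<j}$ and $N_{\leq j}$ for the corresponding unions of the sets $N_i$, and let
\[P_j=N_{\leq j}\cap N(U_j),\qquad D_j(v,B)=\{c\in W_{j-1}\colon N(c)\cap N_{<j}\subseteq N(v)\setminus B\}.\]
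We need two properties of a vertex $v$.
\begin{itemize}
\item It is \emph{$p$-dominated at $j$} if $N(v)\cap N_j\subseteq B\cup N[Y]$ for some tag $B$ and some $Y\subseteq P_j$ with $|Y|\leq p$.
\item It is \emph{rich at $j$} if for every tag $B$ and every $Y\subseteq V(G)$ with $|Y|\leq L$, there is an $(N_{<j},\eps_{2r(j)+1})$-copy of $H_{r(j)}^+$ in $D_j(v,B)\setminus N[Y]$.
A pair $(B,Y)$ for which this fails is a \emph{witness} for $v$.
\end{itemize}
For $j\geq2$, the \emph{$j$-type} of $v$ records whether $v$ is $m$-dominated at $j-1$, whether it is $L$-dominated at $j-1$, and whether it is rich at $j$.
There are at most eight $j$-types, and they depend only on the first $j-1$ terms of the tower.
The tower is \emph{uniform} if the following hold for every $j\geq2$:
\begin{itemize}
\item all vertices of $U_j$ have the same $j$-type;
\item if they are not rich at $j$, then $W_j$ is disjoint from $N(B)\cup N[Y]$ for some witness $(B,Y)$ for a vertex of $X_j$.
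\end{itemize}

\begin{lemma}\label{lem:tower}
Every uniform skew tower of length $\ell$ satisfies $\chi(W_\ell)\leq2^{O(k)}\theta$.
\end{lemma}

Fix such a tower.
Call $j\in[\ell-1]$ \emph{closed} if the vertices of $U_{j+1}$ are $L$-dominated at $j$, and \emph{open} otherwise.
We state three lemmas about this tower, deduce Lemma~\ref{lem:tower}, and then prove them.

\begin{lemma}\label{lem:closed}
If at least $m$ indices are closed, then $\chi(W_\ell)\leq2^{O(k)}\theta$.
\end{lemma}

\begin{lemma}\label{lem:plus}
Let $j$ be open and $r<k$.
If $W_{j+1}$ contains an $(N_{\leq j},\eps_{2r})$-copy of $H_r$, then $U_j$ contains an $(N_{<j},\eps_{2r+1})$-copy of $H_r^+$.
\end{lemma}

\begin{lemma}\label{lem:circ}
Let $j\geq2$ and $r=r(j)$.
If $W_j$ contains an $(N_{<j},\eps_{2r+1})$-copy of $H_r^+$, then $W_{j-1}$ contains an $(N_{<j},\eps_{2r+2})$-copy of $H_{r+1}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tower}]
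By Lemma~\ref{lem:closed}, we may assume that $W_\ell\neq\emptyset$ and that fewer than $m$ indices are closed.
Split $\{2,\ldots,\ell\}$ into $m$ intervals of length $3k$.
Let $e$ be the last index of an interval with no closed index.
We claim that $W_{e-3r}$ contains an $(N_{\leq e-3r},\eps_{2r})$-copy of $H_r$ for $r=0,\ldots,k$.
For $r=0$, take any vertex with the empty tag.
To pass from $r$ to $r+1$, apply Lemma~\ref{lem:plus} at $e-3r-1$ and then Lemma~\ref{lem:circ} at $e-3r-2$, noting that $r(e-3r-2)=r$.
For $r=k$, the claim contradicts the assumption that $G$ is $H_k$-free.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Let $I$ be a set of $m$ closed indices.
Fix $j\in I$ and $x\in X_{j+1}$.
By skewness, $N(c)\cap N_j\subseteq N(x)$ for all $c\in W_\ell$.
Take $B$ and $Y$ showing that $x$ is $L$-dominated at $j$.
For $c\in W_\ell\setminus(N(B)\cup N[Y])$, the set $Y$ covers $N(c)\cap N_j$; let $Y_c$ be a minimal subset that does.
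Each vertex of $Y_c$ has a neighbor in $N(c)\cap N_j$ adjacent to no other vertex of $Y_c$.
So if $|Y_c|\geq m$, then $\{c\}$ is the body of a spider for one of at most $L^m$ tuples.
If this holds for all such $c$, we are done by Lemma~\ref{lem:spider} and~\eqref{eq:small}.
Otherwise, some $c\in U_{j+1}$ is $m$-dominated at $j$, and by uniformity so is $x$.

We may thus assume that every $j\in I$ has a tag $B_j$ and a set $Y_j\subseteq P_j$ with $|Y_j|\leq m$ such that $N(c)\cap N_j\subseteq B_j\cup N[Y_j]$ for all $c\in W_\ell$.
For each $j\in I$, remove from $W_\ell$ the sets $N(B_j)$ and $N[Y_j]$.
Also remove $N(K(Z))$ for each $(s+1)$-clique $Z$ of the form $X_j\cup\{u\}$ or $X_{j-1}\cup\{u\}$ with $u\in Y_j$.
The removed vertices have chromatic number $O(\theta)$.

Let $c$ be a remaining vertex.
For $j\in I$, choose $y_j\in N(c)\cap N_j$.
It has a neighbor $u_j\in Y_j$.
This $u_j$ is not complete to $X_j$, since otherwise $y_j\in K(X_j\cup\{u_j\})$ and $c$ would have been removed.
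Hence $u_j\in N_{<j}$, and $u_j$ has a neighbor in $U_j\subseteq W_{j-1}$.
As the tower is skew, $u_j$ is complete to $X_{j-1}$ and has no neighbor in $W_j$.
In particular, it is not adjacent to $y_h$ for $h>j$.
For $h<j$, the vertex $y_h$ is complete to $X_{j-1}$, so it is not adjacent to $u_j$ either, again because $c$ was not removed.
Thus $\{c\}$ is the body of a spider for one of at most $m^m$ tuples.
By Lemma~\ref{lem:spider}, the remaining vertices have chromatic number $O(\theta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plus}]
Write $\eps=\eps_{2r}$.
Let $v\in U_{j+1}$, and let $B$ be a tag.
Since $v$ is not $L$-dominated at $j$, Lemma~\ref{lem:vc}(3) gives a random vertex $b(v,B)\in(N(v)\cap N_j)\setminus B$ that touches each vertex of $P_j$ with probability at most $\eps_0$.
Sample these vertices independently of each other and of the given copy $(\phi,(B_c))$.
They form a random $N_{\leq j}$-selector.
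Extend $\phi$ by $\phi(b_c)=b(\phi(c),B_c)$, and give $b_c$ the tag $K(X_j\cup\{\phi(b_c)\})$.

Let $E$ be the event that the extension is an induced embedding of $H_r^+$.
It fails only if the selector $b$ errs somewhere or two of the vertices $\phi(b_c)$ touch.
As $N_j\subseteq P_j$, this has probability at most $n\eps+n^2\eps_0\leq1/2$.

Let $f$ be an $N_{<j}$-selector.
Its values at vertices of $U_j$ lie in $P_j$.
The vertex it selects for $c\in V(H_r)$ has the wrong neighborhood in $\phi(H_r)$ with probability at most $\eps$, and it is adjacent to some $\phi(b_{c'})$ with probability at most $n\eps_0$.
The vertex it selects for $b_c$ is not complete to $X_j$, by the choice of the tag.
By skewness, it has no neighbor in $\phi(H_r)\subseteq W_j$.
It is adjacent to some $\phi(b_{c'})$ with $c'\neq c$ with probability at most $n\eps_0$, because the new vertices are independent given the original copy.
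After conditioning on $E$, each error probability is at most $2(\eps+n\eps_0)\leq6n\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circ}]
Write $\eps=\eps_{2r+1}$.
Suppose that the vertices of $U_j$ are not rich at $j$.
Take $x\in X_j$ and its witness $(B,Y)$ from the definition of uniformity.
Skewness gives $W_j\subseteq D_j(x,B)\setminus N[Y]$, so the given copy shows that $(B,Y)$ is not a witness.
Hence all vertices of $U_j$ are rich at $j$.

By Lemma~\ref{lem:vc}(3), for each $v\in U_j$ and each tag $B$, there is an $(N_{<j},\eps)$-copy $\psi(v,B)$ of $H_r^+$ in $D_j(v,B)$ that touches each vertex of $G$ with probability at most $\eps_0$.
Restrict the given copy to a copy $(\phi,(B_x))$ of $H_r$, and sample it and all $\psi(v,B)$ independently.
For $x\in V(H_r)$, use $\psi_x=\psi(\phi(x),B_x)$, with its tags, for the copy of $H_r^+$ above $x$.
With probability at least $1-n^2\eps_0\geq1/2$, no $\psi_x$ touches $\phi(H_r)$ or another $\psi_{x'}$.
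On this event $E$, we obtain a tagged copy of $H_{r+1}$.

Let $f$ be an $N_{<j}$-selector.
The vertex it selects for $x\in V(H_r)$ has the wrong neighborhood in $\phi(H_r)$ with probability at most $\eps$, and it touches some $\psi_{x'}$ with probability at most $n\eps_0$.

Now fix $x\in V(H_r)$ and $c\in V(H_r^+)$.
Let $f'(v,B)$ be the vertex, if any, that $f$ selects for $c$ in $\psi(v,B)$.
By the definition of $D_j(v,B)$, it lies in $N(v)\setminus B$.
So $f'$ is a random $N_{<j}$-selector independent of $(\phi,(B_x))$.
Consequently, except with probability $\eps$, the neighborhood of $f'(\phi(x),B_x)$ in $\phi(H_r)$ is the image of the stack of $x$, as required.
This vertex has the wrong neighborhood in $\psi_x$ with probability at most $\eps$, and it touches another $\psi_{x'}$ with probability at most $n\eps_0$.
After conditioning on $E$, each error probability is at most $2(2\eps+n\eps_0)\leq6n\eps$.
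\end{proof}

\section{Main result}\label{sec:main}

A \emph{$(Q,z)$-cover in $W$} is a tuple $(X,N^1,\ldots,N^Q,C)$ of subsets of $W$ such that
\begin{itemize}
\item $X$ is an $s$-clique that does not touch $C$;
\item each $N^\xi$ lies in $K(X)$ and covers $C$;
\item on some set of at most $z$ vertices, any two vertices taken from sets $N^\xi$ with different indices have different traces.
\end{itemize}
Let $\Pi(Q,z,\lambda)$ be the statement that every set $W$ with $\chi(W)\geq\lambda\theta$ contains a $(Q,z)$-cover with $\chi(C)\geq\chi(W)/\lambda$.
Let $m'$ be the $\kappa$-color Ramsey number for cliques of size $m$, and put
\[p=32\ell^3,\qquad q=kp^{m'},\qquad T=2\ell(pq)^{m'}.\]
All three numbers are $k^{O(1)}$.

\begin{lemma}\label{lem:split}
If $\lambda\geq2$, then $\Pi(Q,z,\lambda)$ implies $\Pi(kQ,z+sT,\lambda')$ for some $\lambda'\geq2$ with $\log\lambda'\leq Qk^{O(1)}\log\lambda$.
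\end{lemma}

\begin{proof}
Starting from $W_0=W$, we construct sets $U_j\subseteq W_{j-1}$ and $(Q,z)$-covers $(X_j,N_j^1,\ldots,N_j^Q,W_j)$ in $U_j$ for $j\in[T]$.
For $\xi\in[Q]$ and $J\subseteq[T]$ with $|J|\leq\ell$, the quadruples $(U_j,X_j,N_j^\xi,W_j)$ with $j\in J$ form a tower, which we denote by $(\xi,J)$.
We can afford to make only polynomially many of these towers uniform, so we begin by describing them.

\smallskip\noindent\emph{Streams.}
Fix $\xi$.
An index $i$ \emph{misses} a non-empty set $I$ of larger indices if some vertex of $N_i^\xi$ with a neighbor in $W_{\max I}$ is complete to none of the cliques $X_j$ with $j\in I$.
The set $[T]$ is the \emph{stream} of depth $0$.
Given a stream $S$ of depth $h<m'$ and a \emph{pivot} $i\in S$, go through the indices $j\in S$ such that $j>i$ and $i$ misses $\{j\}$, in increasing order.
Add $j$ to the first existing class $I$ such that $i$ misses $I\cup\{j\}$, or start a new class if there is none.
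The resulting classes are streams of depth $h+1$.
A \emph{progression} is a set of at most $\ell$ members of a stream whose positions in that stream form an arithmetic progression.

There are $T^{O(1)}$ progressions for each $\xi$.
An initial segment of a progression is a progression.
Crucially, the progressions contained in $[j-1]$ are determined by the first $j-1$ steps of the construction.

\smallskip\noindent\emph{Construction.}
At step $j$, consider all towers $(\xi,J)$ where $J\subseteq[j-1]$ is a progression for $\xi$ and $1\leq|J|<\ell$.
\begin{enumerate}
\item Partition $W_{j-1}$ by the $(|J|+1)$-types in all these towers.
Let $U_j$ be a part with largest chromatic number.
\item Apply $\Pi(Q,z,\lambda)$ to $U_j$ to obtain $(X_j,N_j^1,\ldots,N_j^Q,C)$, and fix $x\in X_j$.
\item For each of the towers in which $x$ is not rich at $|J|+1$, choose a witness $(B,Y)$ and remove $N(B)\cup N[Y]$ from $C$.
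\item To each remaining $c\in C$, associate the set of triples $(i,\xi,R)$ such that $i\leq j$ and some neighbor of $c$ in $N_i^\xi$ has trace $R$ on $X_1\cup\cdots\cup X_j$.
Partition by this set, and let $W_j$ be a part with largest chromatic number.
\end{enumerate}
Both partitions have at most $2^{Qk^{O(1)}}$ parts, the second by Lemma~\ref{lem:vc}(1).
By~\eqref{eq:small}, the set removed in (3) has chromatic number at most $Q2^{O(k)}\theta$.
So for a suitable $\mu=2^{Qk^{O(1)}}\lambda$, the step can be performed whenever $\chi(W_{j-1})\geq\mu\theta$, and it gives $\chi(W_j)\geq\chi(W_{j-1})/\mu$.
Put $\lambda'=\mu^{T+1}$.
If $\chi(W)\geq\lambda'\theta$, then all steps can be performed, and
\[\chi(W_T)\geq\chi(W)/\mu^T\geq\mu\theta.\]
We take $\mu$ large enough that $\mu\theta$ exceeds the bound in Lemma~\ref{lem:tower} and $\mu$ exceeds the number of vertices in Lemma~\ref{lem:spider}.

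\smallskip\noindent\emph{Three properties.}
Fix $\xi$ again.
By (4), if $i$ misses $I$, then every vertex of $W_T$ has a neighbor in $N_i^\xi$ that is complete to no $X_j$ with $j\in I$.
Partition $N_i^\xi\cap N(W_T)$ into \emph{atoms} according to the traces on $X_1\cup\cdots\cup X_T$.
By (4), every atom covers $W_T$.

(a) \emph{Every progression $J$ of size $\ell$ contains $i<j$ such that $i$ misses $\{j\}$.}
The tower $(\xi,J)$ is uniform by (1) and (3).
Without such a pair it would also be skew, contrary to Lemma~\ref{lem:tower}.

(b) \emph{In any stream, the number of classes with pivot $i$ is at most the number of atoms of $N_i^\xi$.}
For each class $I$, choose $y_I\in N_i^\xi\cap N(W_T)$ complete to no $X_j$ with $j\in I$.
Let $j$ be the first member of a class $I'$ started after $I$.
Then $y_I$ is complete to $X_j$, for otherwise $j$ could have been added to $I$.
So $y_I$ and $y_{I'}$ lie in different atoms.

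(c) \emph{There is no stream of depth $m'$.}
Otherwise, consider the $m'$ pivots leading to it.
Each pivot $i$ misses a set containing all the later pivots.
So $N_i^\xi$ has an atom $A_i$ whose vertices are complete to $X_j$ for no later pivot $j$.
Number the vertices of each $X_j$, and color each pair of pivots $i<j$ by the number of a vertex of $X_j$ with no neighbor in $A_i$.
Take $m$ pivots with all pairs of one color, and let $u_j\in X_j$ be the corresponding vertices.
Among these pivots, the vertices of $A_i$ are adjacent to $u_j$ exactly when $i=j$; for $i>j$, this is because $A_i\subseteq W_j$.
So $\{c\}$ is the body of a spider for $(u_j)$ for every $c\in W_T$.
This contradicts Lemma~\ref{lem:spider}.

\smallskip\noindent\emph{Many covers split.}
Call $i$ \emph{prolific} if $N_i^\xi$ has more than $q$ atoms.
We claim that more than $p^{-m'}T$ indices are prolific.
Suppose not.
For $h=0,\ldots,m'$, we find a stream of depth $h$ and size at least $T/(pq)^h$ in which the proportion of prolific indices is at most $p^{h-m'}$.
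This will contradict (c).

For $h=0$, take $[T]$.
Let $S$ be such a stream with $h<m'$, and let $w=|S|\geq2\ell$.
It contains at least $\lfloor w/2\rfloor\lfloor w/(2\ell)\rfloor\geq w^2/(16\ell)$ progressions of size $\ell$, and each pair of its members lies in at most $\ell^2/2$ of them.
By (a), at least $w^2/(8\ell^3)=4w^2/p$ pairs $i<j$ in $S$ are such that $i$ misses $\{j\}$.
At most $w^2/p$ of these have $i$ prolific.
So for some pivot $i$ that is not prolific, the classes have total size at least $2w/p$.
By (b), there are at most $q$ classes.
Those of size at least $w/(pq)$ therefore have total size at least $w/p$.
Together they contain at most $p^{h-m'}w$ prolific indices, so one of them is the required stream of depth $h+1$.
This proves the claim.

By averaging, some $i$ is prolific for more than $p^{-m'}Q$ values of $\xi$.
The sets $N_i^1,\ldots,N_i^Q$ then have more than $qp^{-m'}Q=kQ$ atoms in total.
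The clique $X_i$, any $kQ$ of these atoms, and the set $W_T$ form a $(kQ,z+sT)$-cover in $W$.
Indeed, adding $X_1\cup\cdots\cup X_T$ to the set that distinguishes the sets $N_i^\xi$ distinguishes the atoms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The hypotheses are hereditary, so it suffices to bound $\chi(G)$ for non-empty $G$.
Put $\theta=\sigma_{s+1}(G)+M$ and $\lambda_0=2(\kappa+1)\lambda$.
Suppose that $\chi(W)\geq\lambda_0\theta$.
Then some $s$-clique $X\subseteq W$ is such that $N^1=K(X)\cap W$ covers a subset of $W$ with chromatic number at least $\chi(W)/\lambda-M$.
Removing $N[X]$ from that subset leaves chromatic number at least $\chi(W)/\lambda-(s+1)M\geq\chi(W)/\lambda_0$.
So $\Pi(1,0,\lambda_0)$ holds.

By Lemma~\ref{lem:vc}(1), a $(k^R,RsT)$-cover with $C\neq\emptyset$ requires $k^R\leq(RsT+1)^{O(1)}$.
Since $k\geq2$ and $T=k^{O(1)}$, this fails for some $R=O(1)$.
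Applying Lemma~\ref{lem:split} $R$ times gives $\Pi(k^R,RsT,\lambda')$ with $\log\lambda'\leq k^{O(1)}\log\lambda$.
As no such cover exists, $\chi(G)<\lambda'\theta$.
\end{proof}

\section{Burling graphs}\label{sec:burling}

In a constructible graph, direct the edges created by the operation $H\mapsto H^+$ away from the new vertices.
Induction on the construction gives the following properties.
\begin{enumerate}
\item[(O1)] The out-neighbors of each vertex form a chain.
\item[(O2)] If $b\to c$ and $x\prec b$, then $x\prec c$.
\item[(O3)] If $b\to c$ and $x\prec c$, then $x\prec b$ or $b\to x$.
\end{enumerate}
They provide skew towers directly, so Section~\ref{sec:main} is not needed.

\begin{proof}[Proof of Theorem~\ref{thm:burling}]
By Lemma~\ref{lem:stacked}, $G$ is an induced subgraph of some $H_r$, from which it inherits an order and an orientation.
For $U\subseteq V(G)$ and $x\in U$, let
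\[N_x=\{b\in U\colon b\to x\},\qquad C_x=\{c\in U\cap N(N_x)\colon x\prec c\}.\]
We claim that
\begin{equation}\label{eq:oriented}
\chi(U)\leq2\max_{x\in U}\chi(C_x)+3.
\end{equation}
Assign \emph{leaders} to the vertices of $U$ from the bottom up.
If the vertex immediately below $v$ in $U$ exists and has leader $x$, and if $v\in C_x$, then $v$ has leader $x$.
Otherwise, $v$ is its own leader.
The \emph{level} of $v$ is the number of leaders in its stack.

Let $b\to c$ be an edge of $G[U]$.
By (O2) and (O3), the stack of $c$ in $U$ consists of all vertices of $U$ strictly below $b$, followed by out-neighbors of $b$.
At most one of these out-neighbors is a leader: if $x$ is the first leader among them, then the later ones lie in $C_x$.
By (O1), the leaders thus induce a graph with out-degree at most $1$, which is $3$-colorable.
If neither $b$ nor $c$ is a leader, then they have the same leader or their levels differ by one.
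Using one palette for each parity of the level proves~\eqref{eq:oriented}.

We may assume that $k=\beta(G)\geq2$.
Burling graphs are triangle-free segment graphs~\cite{PKK}, so they have no induced proper subdivision of $K_5$.
As in Section~\ref{sec:overview}, they are therefore tame with absolute constants.
Apply Section~\ref{sec:towers} with $s=1$ and $\theta=2$.
Build a tower as follows.
Put $U_1=V(G)$, and for $j\geq2$, let $U_j$ be a class of the partition of $W_{j-1}$ by $j$-types with largest chromatic number.
Apply~\eqref{eq:oriented} to $U_j$ and take a maximizing $x_j$.
Put $X_j=\{x_j\}$ and $N_j=N_{x_j}$.
Let $W_j$ be $C_{x_j}$, with $N(B)\cup N[Y]$ removed for one witness for $x_j$ if $j\geq2$ and $x_j$ is not rich at $j$.
The tower is uniform, and $\chi(W_j)\geq\chi(W_{j-1})/16-2^{O(k)}$.

It is also skew.
Let $i<j$, and let $y\in N_i$ have a neighbor $c\in W_j$, so that $x_i\prec x_j\prec c$.
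Since $y$ is adjacent to $x_i$, it is above neither $x_i$ nor $x_j$.
So (O2) gives $y\to c$, and (O3) gives $y\to x_j$.
Either some $W_j$ is empty, or Lemma~\ref{lem:tower} applies.
In both cases, $\chi(G)\leq16^\ell\cdot2^{O(k)}=2^{O(k)}$.
\end{proof}

The lower bound is guided by the view of Burling's construction as a strategy in an on-line coloring game; see Krawczyk and Walczak~\cite{KW}.
We force $u$ colors while keeping all stacks of size at most $u^2$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We define constructible graphs $F_u$ such that every proper coloring of $F_u$ uses at least $u$ colors on some stack.
Let $F_1=H_0$.
Given $F_u$, put $G_1=F_u^+$.
Let $G_{i+1}$ be the part of $F_u^+\circ G_i$ consisting of $F_u^+$ and the copies of $G_i$ above the vertices $b_c$.
Set $F_{u+1}=G_{u+1}$.

Suppose that a proper coloring of $F_{u+1}$ uses at most $u$ colors on each stack.
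We find vertices $v_1\prec\cdots\prec v_{u+1}$ with distinct colors, where $v_i$ has a copy of $G_{u+1-i}$ above it for $i\leq u$.
Given $v_1,\ldots,v_i$, consider the copy of $F_u^+$ at the base of that copy of $G_{u+1-i}$, or at the base of the whole graph if $i=0$.
Within its $F_u$, the stack of some vertex $c$ receives $u$ colors.
These include the colors of $v_1,\ldots,v_i$, as otherwise the full stack of $c$ would have more than $u$ colors.
So $v_{i+1}=b_c$ has a new color.
The stack of $v_{u+1}$ gives a contradiction.

The largest stack grows by at most one from $G_i$ to $G_{i+1}$, and hence by at most $u$ from $F_u$ to $F_{u+1}$.
So the stacks of $F_u$ have size at most $u^2$.
By (O1), the same bound holds for its out-degrees.
Thus $F_u$ contains $K_{h,h}$ only if $h\leq2u^2$.

On the other hand, the identity $B_{j+1}=\Sub(B_j,\Ext(B_j,B_1))$ shows by induction that for $j\geq2$, the graph $B_j$ has at least $2^{j-2}$ marked vertices, one of which has degree at least $2^{j-2}$.
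In $B_{j+1}$, the neighborhood of that vertex is complete to the marked vertices of a copy of $B_j$.
So $B_k$ contains $K_{h,h}$ for $h=2^{k-3}$.
For $u=\lceil2^{k/2-3}\rceil$, we have $2u^2<2^{k-3}$.
Hence $F_u$ is $B_k$-free, and it is a Burling graph by Lemma~\ref{lem:stacked}.
\end{proof}

\section{Concluding remarks}

Our general upper bound and our lower bound still differ by a power in the exponent.
We expect the lower bound to be the correct one.

\begin{conjecture}
For every graph $F$ and every $\kappa$, there is $C$ such that every graph $G$ with $\omega(G)\leq\kappa$ and no induced subdivision of $F$ satisfies $\chi(G)\leq2^{C\beta(G)}$.
\end{conjecture}

Section~\ref{sec:towers} already has the conjectured strength.
The remaining loss comes from finding a skew tower among polynomially many covers, and from repeating this search for each value of $s$.

We have treated the clique number as a constant, and the exponent $C$ that we obtain grows very quickly with it.
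It would be interesting to know whether, for fixed $F$ and $k$, the $B_k$-free graphs with no induced subdivision of $F$ have chromatic number at most quasi-polynomial in their clique number.

\end{document}
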